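\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title{A short proof of the classification of $1$-connected $7$-manifolds with the cohomology ring of $\CP^2\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wang's classification of closed, smooth, spin, $1$-connected $7$-manifolds with the integral cohomology ring of $\CP^2\times S^3$. The Whitney trick and the h-cobordism theorem, applied inside a coboundary, show directly that such a manifold is the connected sum of an $S^3$-bundle over $\CP^2$ and some Milnor spheres. The same argument classifies the nonspin manifolds with this cohomology ring.
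\end{abstract}

\section{Introduction}

A basic question in manifold topology is how far a manifold is determined by its cohomology ring. This paper deals with the following instance.

\begin{prob}
Determine the closed, smooth, $1$-connected $7$-manifolds $M$ with
\begin{equation}\label{eq:ring}
H^*(M;\Z)\cong H^*(\CP^2\times S^3;\Z)=\Z[x,y]/(x^3,y^2),\qquad |x|=2,\ |y|=3.
\end{equation}
\end{prob}

The generator $x^2$ of $H^4(M)$ does not depend on the sign of $x$, and we use it to regard $p_1(M)$ as an integer. We do the same for bundles over $\CP^2$.

The standard examples are the total spaces of linear $S^3$-bundles over $\CP^2$ with Euler class zero. As in \cite{Wan18}, we write $M'_{k,0}$ when the bundle has $w_2\neq0$ and $p_1=4k+1$, and $M_{k,0}$ when it has $w_2=0$ and $p_1=4k$. The manifold $M'_{k,0}$ is spin and $M_{k,0}$ is not. Bundles with nonzero Euler class are studied in \cite{EZ14,Liu25}.

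Our main purpose is a new proof of Wang's solution of the spin case.

\begin{thm}[{\cite[Theorem 1.1]{Wan18}}]\label{thm:main}
Suppose that $M$ is a closed, smooth, spin, $1$-connected $7$-manifold satisfying \eqref{eq:ring}.
\begin{enumerate}
\item $M$ is PL-homeomorphic to $M'_{k,0}$, where $p_1(M)=4k+4$. Two such manifolds are homeomorphic, or PL-homeomorphic, if and only if they have the same $p_1$. They are homotopy equivalent if and only if they have the same $p_1$ modulo $24$.
\item $M$ is diffeomorphic to $M'_{k,0}\#\Sigma$ for a homotopy $7$-sphere $\Sigma$.
\end{enumerate}
\end{thm}

Wang first finds the homotopy types, by computing attaching maps of cells and the action of self-equivalences on them. The PL classification then comes from the surgery exact sequence and a computation of normal invariants in $[M,G/\mathrm{PL}]$, and part 2 comes from smoothing theory.

We prove part 2 first, which makes all three steps unnecessary. The manifold $M$ bounds an $8$-manifold $W$ whose homology is carried by one copy of $\CP^2$ with self-intersection $0$ and some $4$-spheres with self-intersection $\pm1$, all disjoint. By the h-cobordism theorem, $M$ is the connected sum of their normal sphere bundles. Part 1 is thereby reduced to comparing the examples with each other.

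Several ideas come from earlier work. Coboundaries over $\CP^\infty$ are the starting point of Kreck and Stolz \cite{KS91}. The closest result is Kreck's diffeomorphism criterion for $1$-connected $7$-manifolds with torsion free $H_2$ \cite{Kre18}, a class which contains ours. It is stated in terms of characteristic numbers of a bordism and is proved by analysing a modified surgery obstruction on a kernel like the group $K$ below. We use neither the criterion nor the obstruction. The principle that a unimodular summand of an intersection form changes the boundary only by a homotopy sphere is familiar from highly connected manifolds \cite{Wal62,Cro02}. Finally, our comparison of the examples is a shortened form of Wang's. In particular, the two vanishing relative homotopy groups in Proposition \ref{prop:examples} already appear in the proof of \cite[Proposition 3.2]{Wan18}.

The method also applies to nonspin manifolds, whose classification is left open in \cite[Remark 4.9]{Wan18}.

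\begin{thm}\label{thm:nonspin}
Theorem \ref{thm:main} holds for nonspin manifolds, with $M_{k,0}$ in place of $M'_{k,0}$ and with $p_1(M)=4k+3$.
\end{thm}

Section \ref{sec:prelim} states the classical results that we use. The examples are compared in Section \ref{sec:examples}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:nonspin} in Section \ref{sec:nonspin}.

\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth, and coefficients are integral unless indicated. We write $z$ for the standard generator of $H^2(\CP^\infty)$, $\epsilon$ for the trivial real line bundle, and $S(\xi)$ for the sphere bundle of $\xi$.

\subsection{Spin bordism}

\begin{thm}[{cf.\ \cite{KS91}}]\label{thm:bordism}
$\Omega_7^{\Spin}(\CP^\infty)=0$.
\end{thm}

We recall the reason. For $q=0,\dots,7$ the groups $\Omega_q^{\Spin}$ are $\Z,\Z_2,\Z_2,0,\Z,0,0,0$ \cite{Sto68}. So the only nonzero term of total degree $7$ in the Atiyah--Hirzebruch spectral sequence is $E^2_{6,1}=\Z_2$. The differential $d_2:E^2_{8,0}\to E^2_{6,1}$ is reduction mod $2$ followed by the dual of $Sq^2$ \cite{Tei93}. It is onto, since $Sq^2z^3=z^4$ mod $2$.

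\subsection{Forms, embeddings and h-cobordisms}

\begin{thm}[{\cite[II.4.3]{MH73}}]\label{thm:forms}
An odd, indefinite, unimodular symmetric bilinear form over $\Z$ has a basis $a_1,\dots,a_n$ with $a_i\cdot a_j=\pm\delta_{ij}$.
\end{thm}

\begin{thm}[Whitney {\cite{Whi44}, \cite[\S6]{Mil65}}]\label{thm:whitney}
Let $W$ be an oriented $1$-connected $8$-manifold, and let $g_i:X_i\to W$ be finitely many maps from closed, connected, oriented $4$-manifolds. If $g_{i*}[X_i]\cdot g_{j*}[X_j]=0$ for $i\neq j$, then the $g_i$ are homotopic to embeddings in $\Int W$ with disjoint images.
\end{thm}

This is the usual Whitney trick. One makes the maps generic immersions, adds local double points until the signed number of double points of each $g_i$ is zero, and cancels all double points and intersection points in pairs.

\begin{thm}[Smale {\cite{Sma62}, \cite[\S9]{Mil65}}]\label{thm:smale}
Let $C$ be a compact cobordism of dimension at least $6$ between closed manifolds $M_0$ and $M_1$. If all three are $1$-connected and $H_*(C,M_0)=0$, then $M_0$ and $M_1$ are diffeomorphic. Also, every homotopy $7$-sphere is PL-homeomorphic to $S^7$.
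\end{thm}

\subsection{Homotopy groups of spheres}

\begin{thm}[{cf.\ \cite{Tod62,Ada66}}]\label{thm:spheres}
\begin{enumerate}
\item The stable stems $\pi_i^s$ for $i=1,2,3,4$ are $\Z_2\{\eta\}$, $\Z_2\{\eta^2\}$, $\Z_{24}\{\nu\}$ and $0$, and $\eta^3=12\nu$.
\item Stabilization $\pi_{i+3}(S^3)\to\pi_i^s$ is bijective for $i=1,2$ and injective for $i=3$.
\item The homomorphism $J:\pi_4(BO)\to\pi_3^s$ is onto.
\end{enumerate}
\end{thm}

\subsection{Invariance of the tangent bundle}

\begin{thm}\label{thm:invariance}
Let $h:M\to M'$ be a homotopy equivalence of closed manifolds.
\begin{enumerate}
\item {\rm(Atiyah \cite{Ati61})} The bundles $TM$ and $h^*TM'$ are stably fiber homotopy equivalent.
\item {\rm(Novikov \cite{Nov65})} If $h$ is a homeomorphism, then it preserves the rational Pontryagin classes.
\end{enumerate}
\end{thm}

\section{Examples: $S^3$-bundles with Euler class zero}\label{sec:examples}

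An oriented vector bundle of rank $4$ over $\CP^2$ with Euler class zero has a nowhere zero section, so it splits as $V\oplus\epsilon$. By Dold and Whitney \cite{DW59}, an oriented bundle $V$ of rank $3$ over $\CP^2$ is determined by $p=p_1(V)$. The values that occur are all $p\equiv0,1\pmod4$, and $w_2(V)\neq0$ exactly when $p$ is odd. Call this bundle $V_p$ and put
\[
Y_p=S(V_p\oplus\epsilon),\qquad\text{so that}\qquad M'_{k,0}=Y_{4k+1},\quad M_{k,0}=Y_{4k}.
\]
The manifold $Y_p$ is $1$-connected, and it satisfies \eqref{eq:ring} by the Gysin sequence. Its stable tangent bundle is the pullback of $T\CP^2\oplus V_p$. Hence
\begin{equation}\label{eq:classes}
p_1(Y_p)=p+3,\qquad Y_p\text{ is spin if and only if $p$ is odd}.
\end{equation}

The next lemma is the classical fact that $J(\CP^2)\cong\Z_{24}$ \cite{AW65}. We include its proof.

\begin{lem}\label{lem:J}
Two real vector bundles over $\CP^2$ are stably fiber homotopy equivalent if and only if they have the same $p_1$ modulo $24$.
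\end{lem}

\begin{proof}
Let $\zeta$ be their stable difference. Either condition gives $w_2(\zeta)=0$, because $w_2$ is a fiber homotopy invariant and $p_1\equiv w_2^2$ mod $2$. So we may assume that $\zeta$ is trivial on $S^2$. Then $\zeta=q^*(m\theta)$ for some integer $m$, where $q:\CP^2\to S^4$ is the collapse map and $\theta$ is the generator of $\pi_4(BO)$ with $p_1(\theta)=2$. Thus $p_1(\zeta)=2m$.

Let $BG$ classify stable spherical fibrations. In the exact sequence
\[
\pi_2^s=\pi_3(BG)\xrightarrow{\ \eta\ }\pi_3^s=\pi_4(BG)\xrightarrow{\ q^*\ }[\CP^2,BG]
\]
the first map has image $\{0,12\nu\}$, and $J\theta$ generates $\pi_3^s$. Hence $\zeta$ is stably fiber homotopy trivial exactly when $12$ divides $m$.
\end{proof}

\begin{prop}\label{prop:examples}
$Y_p$ is homotopy equivalent to $Y_{p'}$ if and only if $p\equiv p'\pmod{24}$.
\end{prop}

\begin{proof}
Let $h:Y_p\to Y_{p'}$ be a homotopy equivalence and $\sigma:\CP^2\to Y_p$ a section. The bundles $\sigma^*TY_p$ and $\sigma^*h^*TY_{p'}$ have Pontryagin classes $p+3$ and $p'+3$. These agree modulo $24$ by Theorem \ref{thm:invariance} and Lemma \ref{lem:J}.

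Conversely, let $p\equiv p'\pmod{24}$. Let $E_n\to\CP^2$ be the bundle whose fiber over $b$ is the space of based maps of degree one
\[
\big((V_p)_b\oplus\mathbb{R}^n\big)^+\longrightarrow\big((V_{p'})_b\oplus\mathbb{R}^n\big)^+,
\]
where $+$ denotes one-point compactification. Its fiber $F_n$ is a component of $\Omega^{n+3}S^{n+3}$, and suspension gives an inclusion $E_0\subset E_n$. By Lemma \ref{lem:J}, $E_n$ has a section for large $n$.

For such $n$ and $1\le i\le 4$, the map $\pi_i(F_0)\to\pi_i(F_n)$ is the stabilization $\pi_{i+3}(S^3)\to\pi_i^s$. By Theorem \ref{thm:spheres} it is injective for $i=1,3$ and surjective for $i=2,4$. So
\[
\pi_2(F_n,F_0)=\pi_4(F_n,F_0)=0.
\]
The fibers are connected and $\CP^2$ has cells only in dimensions $0,2,4$, so the section can be deformed into $E_0$ cell by cell. A section of $E_0$ is a map $Y_p\to Y_{p'}$ over $\CP^2$ of degree one on each fiber. It is a homotopy equivalence by the five lemma and Whitehead's theorem.
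\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section, $M$ is as in Theorem \ref{thm:main}.

\subsection{A coboundary and its intersection form}

\begin{lem}\label{lem:W}
There are a compact, oriented, $1$-connected $8$-manifold $W$ with $\partial W=M$ and a map $f:W\to\CP^\infty$ with $f^*z|_M=x$, such that $f$ is an isomorphism on $\pi_2$ and $\pi_3(W)=0$. In other words, $f$ is $4$-connected.
\end{lem}

\begin{proof}
Theorem \ref{thm:bordism} gives a connected spin coboundary $W$ and a map $f$ with $f^*z|_M=x$. This map is onto on $\pi_2$, since $f|_M$ is.

For $i=1,2,3$ in turn, we kill the finitely generated kernel of $f_*$ on $\pi_i(W)$ by surgery on embedded $i$-spheres in $\Int W$ \cite{Mil61}. Their normal bundles are trivial, because $W$ is spin and $\pi_2(SO(5))=0$. The map $f$ extends over the trace of each surgery. So does the spin structure, if the framing is chosen suitably when $i=1$. As $i\le3$, each surgery kills the given class and leaves the lower homotopy groups unchanged.
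\end{proof}

Since $x^2$ generates $H^4(M)$, there is a class in $H_4(M)$ on which $x^2$ takes the value $1$. Let $r\in H_4(W)$ be its image. Then $f_*r$ generates $H_4(\CP^\infty)$, so
\[
H_4(W)=\Z r\oplus K,\qquad K=\ker\big(f_*:H_4(W)\to H_4(\CP^\infty)\big).
\]
As $r$ comes from the boundary, $r\cdot a=0$ for every $a\in H_4(W)$.

\begin{lem}\label{lem:K}
For every pair $(W,f)$ as in Lemma \ref{lem:W}:
\begin{enumerate}
\item $H_2(W)\cong\Z$, $H_4(W)$ is free, and the other reduced homology groups of $W$ vanish;
\item every class in $K$ is represented by a map $S^4\to W$;
\item the intersection form is unimodular on $K$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Since $f$ is $4$-connected, $H_1(W)=H_3(W)=0$ and $H_2(M)\to H_2(W)$ is an isomorphism. So $H_i(W,M)=0$ for $i\le3$. It follows that $H_j(W)\cong H^{8-j}(W,M)$ is zero for $j\ge5$ and free for $j=4$.

2. Regard $f$ as an inclusion. Then $K$ is the image of the boundary map $H_5(\CP^\infty,W)\to H_4(W)$, and $\pi_5(\CP^\infty,W)\to H_5(\CP^\infty,W)$ is onto by the relative Hurewicz theorem.

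3. The adjoint of the intersection form is
\[
H_4(W)\to H_4(W,M)\cong H^4(W)\cong\Hom(H_4(W),\Z).
\]
By the exact sequence of the pair, its cokernel is $H_3(M)\cong\Z$. Since $r$ pairs trivially with every class, this cokernel is also $\Z\oplus\coker\big(K\to\Hom(K,\Z)\big)$. The second summand must therefore vanish.
\end{proof}

\subsection{Classification up to connected sum with homotopy spheres}

\begin{thm}\label{thm:split}
$M$ is diffeomorphic to $Y_p\#\Sigma$ for some $p$ and some homotopy $7$-sphere $\Sigma$.
\end{thm}

\begin{proof}
Take $(W,f)$ from Lemma \ref{lem:W}. Replace $W$ by the interior connected sum $W\#\HP^2\#(-\HP^2)$, and $f$ by its composite with the collapse map to $W$. The collapse map is bijective on $H_i$ for $i\le3$ and onto on $H_4$, so the new $f$ is still $4$-connected. The form on $K$ has gained a summand $\langle1\rangle\oplus\langle-1\rangle$, so it is odd and indefinite. By Lemma \ref{lem:K} and Theorem \ref{thm:forms}, $K$ has a basis $a_1,\dots,a_n$ with $a_i\cdot a_j=\pm\delta_{ij}$, represented by maps $g_i:S^4\to W$.

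We represent $r$ by $\CP^2$. Since $\pi_3(W)=0$, a generator $S^2\to W$ of $\pi_2(W)$ extends to a map $g_0:\CP^2\to W$. The class $(fg_0)^*z$ generates $H^2(\CP^2)$, so its square takes the value $1$ on $[\CP^2]$. Thus $r-g_{0*}[\CP^2]$ lies in $K$ and is represented by a map $S^4\to W$. Add this map to $g_0$, using the pinch map $\CP^2\to\CP^2\vee S^4$. Now $g_{0*}[\CP^2]=r$, and $g_0$ is still an isomorphism on $H_2$.

The classes $r,a_1,\dots,a_n$ are pairwise orthogonal. By Theorem \ref{thm:whitney}, we may take $g_0,\dots,g_n$ to be disjoint embeddings in $\Int W$. Let $\xi_0,\dots,\xi_n$ be their normal bundles. The Euler number of $\xi_0$ is $r\cdot r=0$, so $S(\xi_0)=Y_p$ for some $p$. For $i\ge1$ the Euler number of $\xi_i$ is $a_i\cdot a_i=\pm1$, so $S(\xi_i)$ is a homotopy sphere by the Gysin sequence, as in \cite{Mil56}.

Choose disjoint closed tubular neighborhoods of these submanifolds, and join the first to each of the others by a thin tube along an arc. This gives their boundary connected sum $N\subset\Int W$, with
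\[
N\simeq\CP^2\vee S^4\vee\dots\vee S^4,\qquad
\partial N=Y_p\#\Sigma,\qquad \Sigma=S(\xi_1)\#\cdots\#S(\xi_n).
\]
The inclusion $N\to W$ is an isomorphism on $H_2$ and $H_4$ by construction, and hence on all homology by Lemma \ref{lem:K}.

Let $C=W\setminus\Int N$, a cobordism between $\partial N$ and $M$. Since $W$, $N$ and $\partial N$ are $1$-connected, so is $C$, by van Kampen's theorem. By excision, $H_*(C,\partial N)\cong H_*(W,N)=0$. Theorem \ref{thm:smale} shows that $M$ is diffeomorphic to $\partial N$.
\end{proof}

\subsection{Classification up to PL-homeomorphism, homeomorphism and homotopy equivalence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M\cong Y_p\#\Sigma$ as in Theorem \ref{thm:split}. Since $M$ is spin, so is $Y_p$. By \eqref{eq:classes}, $p=4k+1$ for some $k$, and $Y_p=M'_{k,0}$. This proves part 2.

As $\Sigma$ is a PL sphere, $M$ is PL-homeomorphic to $Y_p$. By \eqref{eq:classes} and Novikov's theorem, $p_1(M)=p+3=4k+4$. So $p_1(M)$ determines the PL-homeomorphism type. Conversely, it is a homeomorphism invariant, again by Novikov's theorem. The homotopy classification is now Proposition \ref{prop:examples}.
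\end{proof}

\section{The nonspin case}\label{sec:nonspin}

\begin{proof}[Proof of Theorem \ref{thm:nonspin}]
Let $\gamma$ be the complex line bundle over $\CP^\infty$ with $c_1(\gamma)=z$. If $M$ is not spin, then $w_2(M)$ is the reduction of $x$, so $M$ has a $\Spin^c$ structure with first Chern class $x$. It is known that $\Omega_7^{\Spin^c}=0$ \cite[Chapter XI]{Sto68}. Hence $M=\partial W$ for a connected $W$ with a map $f:W\to\CP^\infty$ such that $f^*z|_M=x$ and $TW\oplus f^*\gamma$ is spin.

The surgeries in Lemma \ref{lem:W} are performed on spheres on which $f$ is null-homotopic, and $f^*\gamma$ is trivial over such spheres. So the proof of that lemma applies with the spin structure on $TW\oplus f^*\gamma$ in place of the one on $TW$.

The proofs of Lemma \ref{lem:K} and Theorem \ref{thm:split} use only \eqref{eq:ring}, the $1$-connectedness of $M$, and the conclusion of Lemma \ref{lem:W}. They give $M\cong Y_p\#\Sigma$. This time \eqref{eq:classes} forces $p=4k$, and the proof ends as for Theorem \ref{thm:main}.
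\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada66} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966), 21--71.

\bibitem{AW65} J. F. Adams and G. Walker, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. 61 (1965), 81--103.

\bibitem{Ati61} M. F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) 11 (1961), 291--310.

\bibitem{Cro02} D. Crowley, \emph{The classification of highly connected manifolds in dimensions 7 and 15}, arXiv:math/0203253.

\bibitem{DW59} A. Dold and H. Whitney, \emph{Classification of oriented sphere bundles over a $4$-complex}, Ann. of Math. 69 (1959), 667--677.

\bibitem{EZ14} C. Escher and W. Ziller, \emph{Topology of non-negatively curved manifolds}, arXiv:1206.5997.

\bibitem{Kre18} M. Kreck, \emph{On the classification of $1$-connected $7$-manifolds with torsion free second homology}, arXiv:1805.02391.

\bibitem{KS91} M. Kreck and S. Stolz, \emph{Some nondiffeomorphic homeomorphic homogeneous $7$-manifolds with positive sectional curvature}, J. Differential Geom. 33 (1991), 465--486.

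\bibitem{Liu25} W. Liu, \emph{On the classification of $S^3$-bundles over $\CP^2$}, arXiv:2511.22999.

\bibitem{Mil56} J. Milnor, \emph{On manifolds homeomorphic to the $7$-sphere}, Ann. of Math. 64 (1956), 399--405.

\bibitem{Mil61} J. Milnor, \emph{A procedure for killing homotopy groups of differentiable manifolds}, Proc. Sympos. Pure Math. 3, Amer. Math. Soc., 1961, 39--55.

\bibitem{Mil65} J. Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.

\bibitem{MH73} J. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{Nov65} S. P. Novikov, \emph{Topological invariance of rational classes of Pontrjagin}, Dokl. Akad. Nauk SSSR 163 (1965), 298--300.

\bibitem{Sma62} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. 84 (1962), 387--399.

\bibitem{Sto68} R. E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.

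\bibitem{Tei93} P. Teichner, \emph{On the signature of four-manifolds with universal covering spin}, Math. Ann. 295 (1993), 745--759.

\bibitem{Tod62} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Princeton University Press, 1962.

\bibitem{Wal62} C. T. C. Wall, \emph{Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. 75 (1962), 163--189.

\bibitem{Wan18} X. Wang, \emph{On the classification of certain $1$-connected $7$-manifolds and related problems}, arXiv:1810.08474.

\bibitem{Whi44} H. Whitney, \emph{The self-intersections of a smooth $n$-manifold in $2n$-space}, Ann. of Math. 45 (1944), 220--246.

\end{thebibliography}

\end{document}
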